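\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\mis}{Mis}
\DeclareMathOperator{\LR}{LR}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lop}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\yh}{\hat y}
\newcommand{\zh}{\hat z}
\newcommand{\yt}{\tilde y}
\newcommand{\zt}{\tilde z}
\newcommand{\Lamh}{\hat\Lambda}
\newcommand{\Lmin}{\Lambda_{\min}}
\newcommand{\Gmin}{\Gamma_{\min}}
\newcommand{\Linf}{\|\Lambda\|_\infty}
\newcommand{\Ginf}{\|\Gamma\|_\infty}
\newcommand{\pmax}{p_{\max}}
\newcommand{\pmin}{p_{\min}}
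\newcommand{\Bre}{B_{\mathrm{re}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bottom}}

\title{A Short Proof of the Optimal Rate in\\ Bipartite Network Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhou and Amini that spectral clustering followed by two pseudo-likelihood updates attains the oracle misclassification rate in the general bipartite stochastic block model. The algorithm and the assumptions are theirs. In particular, the numbers of clusters and their imbalance may grow, and the degrees may diverge arbitrarily slowly. The proof rests on one comparison inequality. Wrong labels, estimated means and Bernoulli edges each distort a Poisson likelihood by a factor that is exponential in the degree. Such a factor only scales the Poisson means up, and by thinning, scaling the means up cannot make a test harder. The plug-in classifier can therefore be compared directly with the oracle, with no degree truncation and no perturbation of the Chernoff exponent. The resulting bound is slightly stronger than the original one.
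\end{abstract}

\section{Introduction}

Many networks join objects of two kinds, such as documents and words or customers and products, and a basic task is to cluster both kinds at once. The bipartite stochastic block model (SBM) is a standard setting in which to ask how accurately this can be done. The survey~\cite{Abb18} covers the theory of block models in general.

The most accurate procedures have two stages. A spectral method supplies rough labels~\cite{LR15,CRV15,ZA19}. Each node is then reclassified by a likelihood computed from these labels, as in the pseudo-likelihood method of~\cite{ACBL13}. Abbe and Sandon~\cite{AS15} identified the relevant error exponent $I$ as a Chernoff information between Poisson vectors, and derived the threshold for exact recovery. For assortative models, the minimax rate $e^{-(1+o(1))I}$ was found in~\cite{ZZ16} and attained in polynomial time in~\cite{GMZZ17}. Zhou and Amini~\cite{ZA20} removed the slack $o(1)I$ for the general bipartite SBM. Their rate has the exact exponent and a polynomial prefactor.

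That proof is long, largely because the exponent and the prefactor are carried through a chain of approximations. In this paper we dispose of all the approximations first, and evaluate the error of a test only once, at the true parameters.

\paragraph{Contributions.}
\begin{enumerate}[1., itemsep=2pt, topsep=2pt]
\item We show that if the mean counts and the estimated parameters have relative error $\delta$, and the expected degrees are at most $H$, then the plug-in test errs with probability at most $e^{O(\delta H)}$ times the oracle error (Lemma~\ref{lem:compare}). The proof takes a few lines, and the same lemma serves for both likelihood updates.
\item We deduce the main theorem of~\cite{ZA20}, for the original algorithm and including its spectral initialization. No lemma of~\cite{ZA20} or~\cite{ZA19} is assumed. Beyond textbook facts, we quote only the concentration inequality for regularized random graphs of~\cite{LLV17}, on which the original proof also depends.
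\item The conclusion is an oracle inequality in terms of the exact Poisson testing errors. It implies the original rate with a factor $\omega$ removed, where $\omega$ is the spread of the mean parameters.
\end{enumerate}

Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the theorem and compares proofs, and Section~\ref{sec:alg} describes the algorithm. The lemmas are stated in Section~\ref{sec:prelim}, combined in Section~\ref{sec:proof} and proved in Section~\ref{sec:lemmas}. Section~\ref{sec:comments} comments on the statement, and Appendix~\ref{sec:reg} checks the hypotheses of the concentration inequality.

\section{Network biclustering}\label{sec:model}

\subsection{Bipartite block model}
We observe a matrix $A\in\{0,1\}^{n\times m}$ with independent entries and $\E A_{ij}=P_{y_iz_j}$. The labels $y\in[K]^n$, $z\in[L]^m$ and the matrix $P\in(0,1]^{K\times L}$ are deterministic and unknown, and $K,L\ge2$. Write $n_k$ and $m_\ell$ for the sizes of the row and column clusters, and $n_k(U)$ and $m_\ell(V)$ for their sizes within a set $U$ of rows or a set $V$ of columns. The row and column \emph{mean parameters} are
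\[
\Lambda=(\lambda_{k\ell}),\quad \lambda_{k\ell}=P_{k\ell}\,m_\ell,
\qquad\qquad
\Gamma=(\Gamma_{\ell k}),\quad \Gamma_{\ell k}=P_{k\ell}\,n_k .
\]
The $k$th row of $\Lambda$ is $\lambda_k$, and its smallest and largest entries overall are $\Lmin$ and $\Linf$. The same notation applies to $\Gamma$. The extreme entries of $P$ are $\pmin$ and $\pmax$.

\subsection{Biclustering oracle}
An oracle that knows $z$ can count the neighbors of a row in each column cluster. For a row of cluster $k$, these counts are close to independent Poisson variables with mean vector $\lambda_k$. For $\lambda,\lambda'\in(0,\infty)^L$ and $x\in\Z_+^L$, put
\[
f_\lambda(x)=\prod_{\ell} e^{-\lambda_\ell}\frac{\lambda_\ell^{x_\ell}}{x_\ell!},
\qquad
\Ec(\lambda,\lambda')=\sum_{x}\min\{f_\lambda(x),f_{\lambda'}(x)\}.
\]
Thus $\Ec$ is the sum of the two error probabilities of the best test of $f_\lambda$ against $f_{\lambda'}$. Its size is governed by
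\begin{equation}\label{eq:info}
I(\lambda,\lambda')=\max_{0\le s\le1}g(s),\qquad
g(s)=\sum_\ell\big[(1-s)\lambda_\ell+s\lambda'_\ell-\lambda_\ell^{1-s}(\lambda'_\ell)^{s}\big],
\end{equation}
and by $\eps(\lambda,\lambda')=\max_\ell(\lambda_\ell/\lambda'_\ell\vee\lambda'_\ell/\lambda_\ell)-1$. We abbreviate $I_{kr}=I(\lambda_k,\lambda_r)$ and $\eps_{kr}=\eps(\lambda_k,\lambda_r)$. Let $I$ be the smallest information between two distinct rows of $\Lambda$ or two distinct rows of $\Gamma$. This is $I_{\min}\wedge I^{\mathrm{col}}_{\min}$ in~\cite{ZA20}.

\subsection{Notation on misclassification rates}
Given an estimate $\yh$, let $\sigma$ be a permutation of $[K]$ that minimizes the number of $i$ with $\sigma(\yh_i)\ne y_i$, and set
\[
\mis_k(\yh,y)=\frac1{n_k}\big|\{i:\ y_i=k,\ \sigma(\yh_i)\neq k\}\big|.
\]
All parameters may depend on $n$, and limits are taken as $n\to\infty$. ``With high probability'' (w.h.p.) means with probability $1-o(1)$. We write $a\lesssim b$ for $a=O(b)$, $a\ll b$ for $a=o(b)$, and $|x|$ for the sum of the entries of a vector $x$. For positive vectors or matrices, $u\approx_\delta v$ means that every ratio of corresponding entries lies in $[e^{-\delta},e^{\delta}]$.

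\section{Main results}\label{sec:main}

Let $M=K\vee L$, $D=\Linf\vee\Ginf$ and $\bar\alpha=(m/n)\vee(n/m)$. The integer $Q\ge4$ is the number of groups used by the algorithm. Algorithm~3 of~\cite{ZA20} has $Q=4$, and we allow $Q$ to grow. The assumptions are those of~\cite{ZA20}:
\begin{gather}
\frac{\Linf}{\Lmin}\vee\frac{\Ginf}{\Gmin}\le\omega,\tag{A1}\label{A1}\\
\frac1{\beta K}\le\frac{n_k}{n}\le\frac\beta K,\qquad \frac1{\beta L}\le\frac{m_\ell}{m}\le\frac\beta L\qquad\text{for all }k,\ell,\tag{A2}\label{A2}\\
(Q^2\log Q)\,\beta^2\omega^3KLM(\log M)\,D^2=O(n\wedge m),\tag{A3}\label{A3}\\
(Q\log Q)^2\,\beta^3\omega^2M^3\bar\alpha\,D=o(I^2).\tag{A4}\label{A4}
\end{gather}
Implied constants depend only on the constant in~\eqref{A3} and on the two constants $\tau,\kappa$ of the spectral method.

\begin{thm}[Main result]\label{thm:main}
Assume \eqref{A1}--\eqref{A4} and $I\to\infty$, and let $\yh$ be the output of the algorithm of Section~\ref{sec:alg}. There is an event $\Omega$ with $\P(\Omega)\to1$ such that, uniformly in $k\in[K]$,
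\begin{equation}\label{eq:oracle}
\E\big[\mis_k(\yh,y)\,1_\Omega\big]\lesssim\sum_{r\ne k}\Ec(\lambda_k,\lambda_r).
\end{equation}
Moreover, $\zeta:=(\log\Lmin)^{-1/2}\to0$, and for every $k\in[K]$, w.h.p.,
\begin{equation}\label{eq:rate}
\mis_k(\yh,y)\le\sum_{r\neq k}\Big(1+\frac1{\eps_{kr}}\Big)\exp\Big({-I_{kr}}-\Big(\frac12-\zeta\Big)\log\Lmin\Big).
\end{equation}
The same statements hold for $\zh$, with $\Gamma$ in place of $\Lambda$.
\end{thm}

Theorem~1 of~\cite{ZA20} is \eqref{eq:rate} with an extra factor $O(\omega)$ on the right. It also assumes $\Lmin\to\infty$, which we derive from~\eqref{A4}.

\begin{rem}\label{rem:quant}
The probability in~\eqref{eq:rate} is for one cluster at a time, and it tends to one uniformly in $k$. This is also what is proved in~\cite{ZA20}. If $\log K=o(\log\Lmin)$, adding $\log K/\log\Lmin$ to $\zeta$ makes the bound simultaneous in $k$. Section~\ref{sec:comments} shows that the simultaneous version is false without some such condition.
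\end{rem}

\subsection{Comparison with existing results}
Several ideas are retained from~\cite{ZA20}: the algorithm and its independence structure, the plan of a crude update followed by a sharp one, and the use of a bound that is uniform over the estimated parameters. The pointwise inequality~\eqref{eq:pb} also appears there. Lemma~\ref{lem:chernoff} uses the tilting argument of~\cite{AS15} in the form given in~\cite{ZA20}, with a better bound on the optimal tilt. The $k$-means argument in Lemma~\ref{lem:spectral} is standard~\cite{LR15,GMZZ17,ZA19}.

What changes is the analysis of the classifier. In~\cite{ZA20} there are two separate bounds, one for each update. The sharp one truncates the degree, passes to a test between additively shifted Poisson means, and then needs stability estimates for $I_{kr}$ and $\eps_{kr}$, as well as a lower bound on $\eps_{kr}$. The rescaling and thinning in Lemma~\ref{lem:compare} replace all of these steps. Thinning is classical, but we have not seen it used for this purpose. We also measure label errors on a scale that translates directly into relative errors of the means. Confusion matrices and the joint tuning of auxiliary parameters are then unnecessary, and each update is governed by one number~$\delta$.

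Later work on sharp rates treats the symmetric SBM with bounded $K$, $\beta$ and $\omega$, and so does not contain Theorem~\ref{thm:main}. Zhou and Li~\cite{ZL20} determine the testing error up to constants, and attain it by combining block partitioning with a leave-one-out step. Zhou~\cite{Zho26} proves a constant-factor oracle bound for a refinement that reads only eigenpairs and degrees. That proof assumes a well-conditioned $P$ and uses leave-one-out spectral comparisons. Liu, Wang and Yue~\cite{LWY26} analyze variational EM without sample splitting, at the first-order precision $e^{-(1-o(1))I}$.

\section{Pseudo-likelihood algorithm}\label{sec:alg}

This section restates Algorithms~3 and~4 of~\cite{ZA20}. As in that paper, $2Q$ is taken to divide $n$ and $m$.

\subsection{Likelihood ratio classifier}
Let $B$ be the submatrix of $A$ on rows $U$ and columns $V$, and let $\yt$, $\zt$ be labelings of $U$, $V$. The \emph{block compression} of row $i$ is the vector $b_i$ with
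\[
b_{i\ell}=\sum_{j\in V}A_{ij}\,1\{\zt_j=\ell\}.
\]
The estimate $\Lop(B,\yt,\zt)$ is the $K\times L$ matrix whose $k$th row is the average of $b_i$ over $\{i\in U:\yt_i=k\}$. Given a matrix $\Lamh$ with rows $\hat\lambda_k$, the classifier $\LR(B,\Lamh,\zt)$ assigns to row $i$ a label $k$ that maximizes $f_{\hat\lambda_k}(b_i)$. Ties are broken uniformly at random, so these operations commute with renaming the labels.

\subsection{Spectral initialization}
To cluster the rows of $B$, first regularize it. On each side, the weights of the edges at nodes whose degree reaches a threshold are reduced, until those degrees are at most the threshold. The threshold is a constant $\tau>1$ times a degree scale, and we cover both scales of~\cite{ZA19}. The population scale is $(|U|\vee|V|)\pmax$. The data-driven scale is the $a$th largest degree on that side, where $a$ is the integer part of the number of nodes on the side divided by their average degree.

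Let $\Bre$ be the regularized matrix and $\hat B=Z_1\Sigma Z_2^T$ its truncated SVD of rank $K\wedge L$. A $\kappa$-approximate $k$-means algorithm returns a matrix $Y$ with at most $K$ distinct rows, such that $\|Y-Z_1\Sigma\|_F\le\kappa\|Y'-Z_1\Sigma\|_F$ for every other such matrix $Y'$. Equal rows of $Y$ define the clusters. Columns are clustered by transposing.

\subsection{Provable version}
Steps 3--6 are carried out for every $q\in\Z/Q\Z$.
\begin{enumerate}[1., itemsep=1pt]
\item Split the rows at random into two halves, giving $A_\tp$ and $A_\bt$.
\item Split the bottom rows at random into $Q$ equal groups $U_q$, and the columns into $Q$ equal groups $V_q$. Let $A^{(q,q')}$ be the block on $U_q\times V_{q'}$. We call $q'-q$ its \emph{offset}.
\item Apply spectral clustering to the rows of $[A^{(q-1,q)};A^{(q,q)}]$ and to the columns of $[A^{(q,q)}\ A^{(q,q+1)}]$.
\item Consecutive labelings from step 3 overlap in one group. Rename each in turn by the permutation that best matches it to its predecessor on the overlap. Labeling each group by a prescribed one of the two labelings that cover it gives $\yt$ and $\zt$.
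\item With $B=A^{(q,q+2)}$, compute new labels
\[
y'=\LR\big(B,\Lop(B,\yt,\zt),\zt\big)\ \text{ on }U_q,\qquad
z'=\LR\big(B^T,\Lop(B^T,\zt,\yt),\yt\big)\ \text{ on }V_{q+2}.
\]
\item Compute $\Lop(A^{(q,q+3)},y',z')$, and let $\Lamh$ be the sum of these matrices over $q$.
\item Set $\yh_\tp=\LR(A_\tp,\Lamh,z')$.
\item Exchange the halves and repeat steps 2--7 to get $\yh_\bt$. This time, in step 4, rename the row labelings to best match $\yh_\tp$. Output $\yh=[\yh_\tp;\yh_\bt]$.
\end{enumerate}
Running the same procedure on $A^T$ gives $\zh$. Both updates in step 5 start from the labels of step 4, as in the analysis of~\cite{ZA20}. Steps 3, 5, 6 and 7 read disjoint parts of $A$: offsets $0$ and $1$, offset $2$, offset $3$, and the top half.

\section{Preliminary analysis}\label{sec:prelim}

We use Chernoff's bound in the following form. If $X$ is a sum of independent Bernoulli variables, or is hypergeometric~\cite{Hoe63}, then
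\begin{equation}\label{eq:tail}
\P\big(|X-\E X|\ge t\,\E X\big)\le2\exp(-t^2\,\E X/3),\qquad 0<t\le1.
\end{equation}

\subsection{Consequences of the assumptions}
Put
\[
S=MD,\qquad G=Q^2\beta^3\omega^2M^2\bar\alpha .
\]
Then $S$ bounds every expected degree, and \eqref{A4} gives $GS=o(I^2)$. In~\eqref{eq:info}, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:hell}
g(s)\le g(s)+g(1-s)\le\sum_\ell\big(\sqrt{\lambda_\ell}-\sqrt{\lambda'_\ell}\,\big)^2 .
\end{equation}
Hence $I\le L\Linf\wedge K\Ginf\le S$, and so $G=o(I)$. It follows that
\begin{equation}\label{eq:poly}
Q\beta\omega M\ll\sqrt I,\qquad I\le S\ll I^2,\qquad \Lmin\wedge\Gmin\ge\frac I{\omega M}\to\infty .
\end{equation}
Next, \eqref{A2} and \eqref{A3} give $n_k\gtrsim Q^2LMD^2\log(QM)$ and $m_\ell\gtrsim Q^2KMD^2\log(QM)$. Since $n_km_\ell P_{k\ell}\ge n_k\Lmin\vee m_\ell\Gmin$ and one of $K,L$ equals $M$,
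\begin{equation}\label{eq:size}
n_k\wedge m_\ell\gg Q^2S\log(QM),\qquad n_km_\ell P_{k\ell}\gg Q^2S^2\log(QM).
\end{equation}
Finally, from $P_{k\ell}=\lambda_{k\ell}/m_\ell=\Gamma_{\ell k}/n_k$ and \eqref{A1}--\eqref{A3},
\begin{equation}\label{eq:p}
\pmax\le\frac{\beta S}{n\vee m}\lesssim\frac1S,\qquad \frac{\pmax}{\pmin}\le\beta^2\omega .
\end{equation}

\subsection{Comparison with the oracle}
The first lemma is the core of the paper. The second evaluates the oracle error.

\begin{lem}[Comparison]\label{lem:compare}
Let $\lambda,\lambda'\in(0,\infty)^L$ with $|\lambda|\vee|\lambda'|\le H$, and let $0<\delta\le1/4$. Let $b$ be a random vector with independent coordinates, each a sum of independent Bernoulli variables with means at most $\delta$. If $\E b\approx_\delta\lambda$, then
\[
\P\big(f_{\nu'}(b)\ge f_\nu(b)\ \text{ for some }\ \nu\approx_\delta\lambda,\ \nu'\approx_\delta\lambda'\big)\le e^{16\delta H}\,\Ec(\lambda,\lambda').
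\]
\end{lem}

The event ranges over all $\nu,\nu'$, so the lemma applies to parameter estimates that depend on~$b$.

\begin{lem}[Oracle error]\label{lem:chernoff}
Let $\lambda\neq\lambda'$ have all entries at least $\lambda_{\min}>0$, and let $\eps=\eps(\lambda,\lambda')$. Then
\[
\Ec(\lambda,\lambda')\le e^{-I(\lambda,\lambda')}\min\Big\{1,\ \frac{8(1+1/\eps)}{\sqrt{\lambda_{\min}}}\Big\}.
\]
\end{lem}

\subsection{Analysis on subblocks}
Call a set $U$ of rows \emph{balanced} if $|U|\ge n/(2Q)$ and $n_k(U)\ge n_k|U|/(2n)$ for all $k$. Call a labeling of $U$ \emph{$\delta$-good} if it differs from $y$ on at most $\delta|U|/(\omega\beta K)$ rows. On a balanced set, the number of errors is then at most
\begin{equation}\label{eq:good}
(2\delta/\omega)\min_k n_k(U).
\end{equation}
For columns, replace $n,K,y$ by $m,L,z$. Both properties are preserved by disjoint unions.

In the next two lemmas, \eqref{A1}--\eqref{A4} are in force and $B$ is the submatrix on deterministic balanced sets $U$ and $V$. The assumptions are symmetric, so the lemmas also apply to $B^T$. Let $\Lambda^V=(P_{k\ell}\,m_\ell(V))$, with rows $\lambda^V_k$.

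\begin{lem}[Parameter estimates]\label{lem:param}
Let $\yt,\zt$ be deterministic $\delta$-good labelings of $U,V$, where $1/S\le\delta=o(1)$. Then
\begin{enumerate}[(a), itemsep=0pt, topsep=2pt]
\item $\E b_i\approx_{O(\delta)}\lambda^V_{y_i}$ for every row $i\in[n]$;
\item $\Lop(B,\yt,\zt)\approx_{O(\delta)}\Lambda^V$ with probability $1-o(1/Q)$.
\end{enumerate}
\end{lem}

\begin{lem}[Spectral labels]\label{lem:spectral}
Suppose $|U|\le2n/Q$ and $|V|\le2m/Q$. With probability $1-o(1/Q)$, spectral clustering of the rows of $B$ gives labels that are $O(G/I)$-good after renaming.
\end{lem}

\begin{lem}[Matching]\label{lem:match}
If two labelings of $U$ each have fewer than $\frac14\min_kn_k(U)$ errors, then the identity is the unique permutation that best matches one to the other.
\end{lem}

\begin{proof}
The labelings disagree on fewer than $\frac12\min_kn_k(U)$ nodes. A permutation that moves $k$ makes them disagree on every node of cluster $k$ that both label correctly, and there are more than $\frac12n_k(U)$ such nodes.
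\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first update is analyzed at accuracy $\delta_1=\sqrt{G/S}$ and the second at accuracy $\delta_2=1/S$. From $GS=o(I^2)$ and $I\le S$,
\begin{equation}\label{eq:delta}
\delta_1S\ll I,\qquad G/I\ll\delta_1,\qquad \delta_2\le\delta_1^2\ll1 .
\end{equation}
By~\eqref{eq:p}, the condition of Lemma~\ref{lem:compare} on the Bernoulli means holds at both accuracies, up to a constant factor in $\delta$.

We study the \emph{aligned run} of the algorithm, in which step 4 renames every spectral labeling so as to best match the truth. In each of its two passes, the labels entering a step are independent of the blocks read by that step, given the partition. We return to the actual run at the end.

\paragraph{Partition and initial labels.}
The $O(QM)$ counts $n_k(U_q)$ and $m_\ell(V_q)$ are hypergeometric. By~\eqref{eq:size}, their means are $\gg S\log(QM)$. Since $\delta_1^2\ge1/S$, \eqref{eq:tail} shows that w.h.p.\ all of them are within a factor $1\pm\delta_1$ of their means. Condition on such a partition. Every group is then balanced, and
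\begin{equation}\label{eq:local}
\Lambda^{V_q}\approx_{2\delta_1}\Lambda/Q\qquad\text{for all }q.
\end{equation}
The column parameters on $U_q$ are equally close to $\Gamma/(2Q)$. By Lemma~\ref{lem:spectral} and~\eqref{eq:delta}, w.h.p.\ every spectral labeling is $\delta_1$-good on each of its two groups.

\paragraph{First LR classifier.}
Condition on such labels $\yt,\zt$ and consider $B=A^{(q,q+2)}$. By Lemma~\ref{lem:param} and~\eqref{eq:local}, we have $\E b_i\approx_{O(\delta_1)}\lambda_{y_i}/Q$, and w.h.p.\ $\Lop(B,\yt,\zt)\approx_{O(\delta_1)}\Lambda/Q$ for all $q$. Apply Lemma~\ref{lem:compare} to $\lambda_k/Q$ and $\lambda_r/Q$ with $H=S/Q$, and then Lemma~\ref{lem:chernoff}. The information~\eqref{eq:info} is homogeneous of degree one. So the probability that the estimates are this accurate and a given row is misclassified is at most
\[
K\exp\Big(\frac{O(\delta_1S)-I}{Q}\Big)\le e^{-\sqrt I}
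\]
for large $n$, by~\eqref{eq:delta} and~\eqref{eq:poly}. The same holds for a column, with $L$ and $2Q$ in place of $K$ and $Q$. By Markov's inequality, w.h.p.\ the fraction of errors in each of the $2Q$ groups is at most $I^{-3}$. Since $\omega\beta MS\ll I^3$, the labels $y',z'$ are then $\delta_2$-good on every group.

\paragraph{Second LR classifier.}
Condition on such labels $y',z'$. By Lemma~\ref{lem:param}(b), w.h.p.
\[
\Lop(A^{(q,q+3)},y',z')\approx_{O(\delta_2)}\Lambda^{V_{q+3}}\qquad\text{for all }q.
\]
The matrices on the right sum exactly to $\Lambda$, so $\Lamh\approx_{O(\delta_2)}\Lambda$. Let $\Omega_\tp$ be the event that everything so far has succeeded. Condition on the partition, on $A_\bt$ and on the labels, in a way consistent with $\Omega_\tp$. This does not change the law of $A_\tp$. For a top row $i$ with $y_i=k$, Lemma~\ref{lem:param}(a) with $V=[m]$ gives $\E b_i\approx_{O(\delta_2)}\lambda_k$. Lemma~\ref{lem:compare} with $H=S$ now bounds its conditional error probability by
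\begin{equation}\label{eq:node}
e^{O(\delta_2S)}\sum_{r\ne k}\Ec(\lambda_k,\lambda_r)\lesssim\sum_{r\ne k}\Ec(\lambda_k,\lambda_r).
\end{equation}
The second pass of the aligned run gives the same bound for the bottom rows, on an event $\Omega_\bt$ of high probability.

\paragraph{The actual run.}
The sum in~\eqref{eq:node} is at most $Ke^{-I}$, so w.h.p.\ the aligned $\yh$ has at most $nI^{-3}\ll n/(Q\beta K)$ errors. Let $\Omega$ be the intersection of this event with $\Omega_\tp$ and $\Omega_\bt$. On $\Omega$, Lemma~\ref{lem:match} and~\eqref{eq:good} apply to every matching in steps 4 and 8. The actual run therefore agrees with the aligned run up to renaming, with the same renaming of row labels in both passes. Lemma~\ref{lem:match} applied to $\yh$ and $y$ shows that this renaming is the one undone in the definition of $\mis_k$. Averaging~\eqref{eq:node} over cluster $k$ proves~\eqref{eq:oracle}.

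By~\eqref{eq:oracle}, Lemma~\ref{lem:chernoff} and Markov's inequality, \eqref{eq:rate} fails with probability at most $\P(\Omega^c)+O(\Lmin^{-\zeta})$. This tends to zero, because $\Lmin^{\zeta}=\exp\sqrt{\log\Lmin}$ and $\Lmin\to\infty$ by~\eqref{eq:poly}. The statements for $\zh$ follow by transposition.\qed

\section{Proofs of the main lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:compare}}
Let $w(x)=e^{\delta|x|+2\delta H}$. If $\nu\approx_\delta\lambda$, the ratio $f_\nu(x)/f_\lambda(x)=e^{|\lambda|-|\nu|}\prod_\ell(\nu_\ell/\lambda_\ell)^{x_\ell}$ lies between $1/w(x)$ and $w(x)$. The same holds for $\nu'$ and $\lambda'$.

A sum of independent Bernoulli variables with means $p_j\le\delta$ and total mean $\mu$ takes the value $h$ with probability
\begin{equation}\label{eq:pb}
\sum_{|J|=h}\ \prod_{j\in J}p_j\prod_{j\notin J}(1-p_j)\le e^{-\mu+\delta h}\sum_{|J|=h}\ \prod_{j\in J}p_j\le e^{\delta h}\,e^{-\mu}\frac{\mu^h}{h!}.
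\end{equation}
Hence $\P(b=x)\le wf_{\E b}\le w^2f_\lambda$, with all functions evaluated at $x$. If $x$ belongs to the event in the lemma, then also $f_\lambda\le wf_\nu\le wf_{\nu'}\le w^2f_{\lambda'}$. The probability of the event is therefore at most
\[
\sum_xw(x)^4\min\{f_\lambda(x),f_{\lambda'}(x)\}.
\]

The weight can be absorbed into the means. Put $t=e^{4\delta}$, so that $1\le t\le1+8\delta$ and $w(x)^4=e^{8\delta H}t^{|x|}$. We have
\[
t^{|x|}f_\lambda(x)=e^{(t-1)|\lambda|}f_{t\lambda}(x)\le e^{8\delta H}f_{t\lambda}(x),
\]
and likewise for $\lambda'$. So the sum is at most $e^{16\delta H}\Ec(t\lambda,t\lambda')$.

Finally, retaining each counted point independently with probability $1/t$ turns $f_{t\lambda}$ into $f_\lambda$ and $f_{t\lambda'}$ into $f_{\lambda'}$. Any test of the second pair thus gives a randomized test of the first pair with the same errors. Hence $\Ec(t\lambda,t\lambda')\le\Ec(\lambda,\lambda')$.\qed

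\subsection{Proof of Lemma~\ref{lem:chernoff}}
Let $u_\ell=\log(\lambda'_\ell/\lambda_\ell)$, $\theta=\max_\ell|u_\ell|=\log(1+\eps)$ and $s_0=1/(2+\theta)$. For $0\le s\le s_0$, every term of
\[
g'(s)=\sum_\ell\lambda_\ell\,(e^{u_\ell}-1-u_\ell e^{su_\ell})
\]
is nonnegative. For $u_\ell\ge0$, this follows from $e^u-1\ge ue^{u/2}$. For $u_\ell=-v<0$, it follows from $1-e^{-v}\le2v/(2+v)\le v(1-sv)\le ve^{-sv}$, where the first inequality is $\tanh(v/2)\le v/2$. By symmetry, $g$ has a maximizer $s\in[s_0,1-s_0]$.

Put $\mu_\ell=\lambda_\ell^{1-s}(\lambda'_\ell)^s$ and $W=\log(f_{\lambda'}/f_\lambda)$. Since $f_\lambda^{1-s}f_{\lambda'}^s=e^{-g(s)}f_\mu$,
\[
\min\{f_\lambda,f_{\lambda'}\}=e^{-g(s)}f_\mu\min\{e^{-sW},e^{(1-s)W}\}\le e^{-I(\lambda,\lambda')}f_\mu\,e^{-s_0|W|}.
\]
It remains to bound the mean of $e^{-s_0|W|}$ under $f_\mu$, which is clearly at most $1$. Choose $\ell$ with $|u_\ell|=\theta$ and fix all coordinates except $x_\ell$. By Fourier inversion, each value of $x_\ell$ has probability at most
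\[
\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\mu_\ell(1-\cos\phi)}\,d\phi\le\frac1{2\pi}\int_{-\infty}^{\infty}e^{-2\mu_\ell\phi^2/\pi^2}\,d\phi\le\mu_\ell^{-1/2}\le\lambda_{\min}^{-1/2}.
\]
As $x_\ell$ varies, $W$ moves in steps of size $\theta$. Using $1/\theta\le1+1/\eps$,
\[
\sum_{x_\ell}e^{-s_0|W|}\le\frac2{1-e^{-s_0\theta}}\le2+\frac2{s_0\theta}=4\Big(1+\frac1\theta\Big)\le8\Big(1+\frac1\eps\Big).
\]
Multiplying the last two bounds completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:param}}
(a) Let $y_i=k$. With the true column labels, $\E b_{i\ell}$ would equal $\lambda^V_{k\ell}$. Each wrong label changes it by at most $\pmax\le\omega\beta L\Lmin/m$. The total change is at most $\delta\Lmin|V|/m\le2\delta\lambda^V_{k\ell}$.

(b) By~\eqref{eq:good}, the rows labeled $k$ consist of at least $n_k(U)/2$ rows of cluster $k$ and at most $2\delta n_k(U)/\omega$ other rows. Also $\lambda^V_{r\ell}\le\omega\lambda^V_{k\ell}$ for all $r$. So by (a), the $(k,\ell)$ entry of $\Lop(B,\yt,\zt)$ has mean $(1+O(\delta))\lambda^V_{k\ell}$. This entry is a deterministic multiple of a sum of independent Bernoulli variables. By~\eqref{eq:size}, the sum has mean
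\[
\gtrsim n_k(U)\,\lambda^V_{k\ell}\gtrsim n_km_\ell P_{k\ell}/Q^2\gg\delta^{-2}\log(QM).
\]
Apply~\eqref{eq:tail} with $t=\delta$ and take a union bound over the $KL\le M^2$ entries.\qed

\subsection{Proof of Lemma~\ref{lem:spectral}}
Let $d=(|U|+|V|)\pmax\lesssim\bar\alpha n\pmax/Q$. By Appendix~\ref{sec:reg}, with probability $1-o(1/Q)$,
\begin{equation}\label{eq:conc}
\|\Bre-\E B\|_{\mathrm{op}}\lesssim\sqrt d .
\end{equation}
The matrix $\E B$ has rank at most $K\wedge L$, and $\hat B$ is a best approximation of $\Bre$ of that rank. Thus $\hat B-\E B$ has rank at most $2M$ and operator norm $O(\sqrt d)$. Put $X=YZ_2^T$. Comparing $Y$ with $Y'=(\E B)Z_2$ gives $\|X-\hat B\|_F\le\kappa\|\E B-\hat B\|_F$. Therefore $\|X-\E B\|_F^2\lesssim Md$.

By~\eqref{eq:hell}, the rows of $\E B$ for clusters $k\ne r$ are at squared distance
\[
\sum_\ell m_\ell(V)(P_{k\ell}-P_{r\ell})^2\ge\frac{\pmin}{Q}\sum_\ell m_\ell\big(\sqrt{P_{k\ell}}-\sqrt{P_{r\ell}}\big)^2\ge\frac{\pmin I}{Q}=:\Delta^2 .
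\]
Discard the rows of $X$ that are at distance at least $\Delta/2$ from the corresponding row of $\E B$. By~\eqref{eq:p}, their number is
\[
\lesssim\frac{Md}{\Delta^2}\lesssim\frac{M\bar\alpha\beta^2\omega\,n}{I}\lesssim\frac GI\cdot\frac{|U|}{\omega\beta K}.
\]
Since $G=o(I)$, every cluster keeps a row. Retained rows from different clusters are distinct, and $X$ has at most $K$ distinct rows. Hence the retained rows are labeled correctly up to renaming.\qed

\section{Additional comments}\label{sec:comments}

The following example, which is not needed for the proof, justifies Remark~\ref{rem:quant}. Let $\lambda\to\infty$ be a scalar, and take $Q=4$, $K=L\asymp\lambda^{1/4}$ and $n=m\asymp\sqrt{K\lambda}\,e^{\lambda}$. Use clusters of equal size, arranged in pairs $\{k,k'\}$. Set $\lambda_{kk}=9\lambda$, $\lambda_{kk'}=4\lambda$, and all other means equal to $\lambda$. Then \eqref{A1}--\eqref{A4} hold, $I_{kk'}=\lambda$, and $I_{kr}=5\lambda$ for $r\notin\{k,k'\}$. For any $\zeta=o(1)$, the right side of~\eqref{eq:rate} is $\lambda^{o(1)}\sqrt K/n\ll1/n_k$. A bound simultaneous in $k$ would thus force exact recovery.

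However, by Stirling's formula, a row of cluster $k$ has equally many neighbors in column clusters $k$ and $k'$ with probability $\gtrsim e^{-\lambda}/\sqrt\lambda$. On this event the labels $k$ and $k'$ have the same likelihood. So for any classification rule, the error probabilities for clusters $k$ and $k'$ sum to at least this amount. Step 7 applies to the top rows a single rule that does not depend on them. Given this rule, the errors in the aligned run are independent and their expected number is $\gtrsim\sqrt K\to\infty$. Exact recovery therefore fails w.h.p.

\appendix
\section{Remaining proofs}\label{sec:reg}

We deduce~\eqref{eq:conc} from the following result.

\begin{prop}[{\cite[Theorem 2.1]{LLV17}}]\label{prop:llv}
Consider a graph on $N$ vertices with independent edges of probabilities $p_{ij}$, and let $d=N\max p_{ij}$. With probability at least $1-1/N$ the following holds. Reduce, in any way, the weights of the edges incident to any set of at most $10N/d$ vertices, and let $d'$ be the largest degree of the resulting weighted graph. Then its adjacency matrix is within $C(\sqrt d+\sqrt{d'})$, in operator norm, of the expected adjacency matrix of the original graph. Here $C$ is an absolute constant.
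\end{prop}

Apply this to the bipartite graph of $B$, which has $N=|U|+|V|\gg Q$ vertices. Each expected degree in $B$ lies between $I/(4Q\omega)\gg\beta M\sqrt I$ and $S$. Call a node \emph{typical} if its degree is within a factor $1\pm I^{-1/8}$ of its mean. By~\eqref{eq:tail} and Markov's inequality, with probability $1-o(1/Q)$, at most a fraction $I^{-3}$ of each side is atypical, and the number of edges is within a factor $2$ of its mean. Since $d\le\beta S\ll I^3$, there are fewer than $10N/d$ atypical nodes.

It now suffices that each threshold is $O(d)$ and exceeds all typical degrees on its side. This is clear for the population scale. For the data-driven scale, consider a side with $N_1$ nodes, and note that $N_1\gg S$ by~\eqref{eq:size}. Its average degree is $\gg\beta M$ and at most $2S$, so
\[
N_1I^{-3}\ll a\ll N_1/(\beta M).
\]
The side therefore has fewer than $a$ atypical nodes, while each of its clusters has more than $a$ typical ones. Hence its $a$th largest degree is $(1+o(1))\mu$, where $\mu\le d$ is its largest expected degree. As $\tau>1$ is constant, both requirements hold.\qed

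\end{document}
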